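\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title{Flexible cones over higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the variety of tensors of border rank at most $r$ is flexible whenever all factors have dimension at least $2r$. For arbitrary formats and $r$ almost up to the generic rank, we show that its normalization is flexible in codimension one. Both results come from a flexibility criterion that needs a single affine chart instead of a covering.
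\end{abstract}

\maketitle

All varieties are irreducible and defined over an algebraically closed field $\K$ of characteristic zero. A smooth point of a quasi-affine variety $X$ is \emph{flexible} if its tangent space is spanned by velocity vectors of $\G_a$-actions on $X$. These actions generate a group $\SAut(X)$. We call an open subset \emph{big} if its complement has codimension at least two. The variety $X$ is \emph{flexible} if all its smooth points are flexible, and \emph{flexible in codimension one} if the flexible points form a big open subset.

The interest of these notions lies in the following fact.

\begin{theorem}[{\cite[Section 1 and Theorem 2.2]{AFKKZ}}]\label{thm:AFKKZ}
If an affine variety $X$ of dimension at least two has flexible points, then they form a single open orbit of $\SAut(X)$. The action on this orbit is $s$-transitive for every $s$.
\end{theorem}

Let $V=V_1\otimes\dots\otimes V_m$, where $n_i=\dim V_i\ge2$, and put
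\[
N=n_1\cdots n_m,\qquad d=(n_1-1)+\dots+(n_m-1).
\]
The Segre variety $\Sigma=\PP(V_1)\times\dots\times\PP(V_m)\subset\PP(V)$ has dimension $d$. The affine cone $\sigma_r\subset V$ over its $r$-th secant variety is the closure of the set of sums of $r$ decomposable tensors. Its points are the tensors of \emph{border rank} at most $r$.

The cone $\sigma_r$ is known to be flexible for $r=1$ \cite{AKZ} and for matrices, i.e.\ for $m=2$ \cite{AFKKZ}. Micha\l ek, Perepechko and S\"u\ss\ \cite{MPS} settled the case $r=2$, for all Segre--Veronese varieties, by means of a covering by toric charts. To our knowledge, flexibility of higher secant varieties has remained open for $m\ge3$. For general $r$ no such covering is known, and there is no classification of the limits of tensors of rank $r$. We refer to \cite{Lan,JJ} for background.

Our first main result treats every $r$, see Section~\ref{sec:small} for the proof.

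\begin{restatable*}{theorem}{smallrank}\label{thm:small}
Let $m,r\ge3$. Assume that $n_i\ge r$ for all $i$ and $n_1+\dots+n_m\ge m(2r-1)+2$. Then $\sigma_r$ is flexible. In particular, this holds if $n_i\ge 2r$ for all $i$.
\end{restatable*}

Thus any finitely many smooth points of $\sigma_r$, whatever their ranks, can be moved simultaneously to prescribed general tensors of rank $r$ by an automorphism. It also follows that every smooth point has a neighborhood isomorphic to an open subset of an affine space.

The second main result concerns much larger $r$, see Section~\ref{sec:large}.

\begin{restatable*}{theorem}{largerank}\label{thm:large}
Let $2\le r<\frac{N}{d+1}-3d$, and let $\widetilde\sigma_r$ be the normalization of $\sigma_r$. Then $\widetilde\sigma_r$ is flexible in codimension one. Further, $\widetilde\sigma_r\times\A^c$ is flexible for $c\ge r(d+1)+3$.
\end{restatable*}

The expected generic rank is $\lceil N/(d+1)\rceil$. For instance, for $n\times n\times n$ tensors the theorem covers $r\le n^2/3-9n$, while the generic rank is asymptotic to $n^2/3$.

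We do not describe the boundary of the set of tensors of rank $r$. The following criterion, proved in Section~\ref{sec:chart}, makes this unnecessary.

\begin{restatable*}{theorem}{criterion}\label{thm:criterion}
Let $X=\Spec A$ be an affine variety with a grading $A=\bigoplus_{j\ge0}A_j$, and let $\pi\colon X\to\Spec A_0$ be the projection. Let $Z\subset\Spec A_0$ be a smooth open subset of dimension $n\ge2$, over which $A_1$ is locally free of rank $c$ and $A$ is its symmetric algebra. Assume that some open subset of $Z$ is isomorphic to a big open subset of $\A^n$.
\begin{enumerate}
\item If $c\ge n+3$, then all points of $\pi^{-1}(Z)$ are flexible points of $X$.
\item If $c\ge7$, then so are all points of a big open subset of $\pi^{-1}(Z)$.
\end{enumerate}
\end{restatable*}

Nothing is assumed about the complement of the chart. The bound in (2) is independent of the dimension, and this is what allows large $r$ in Theorem~\ref{thm:large}.

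The proof exchanges a boundary divisor of the chart for a hypersurface in an affine space, after passing to an affine bundle. Comparing varieties through affine bundles goes back to Danielewski \cite{Dan}. It was applied to flexibility by Dubouloz \cite{Dub}; see \cite{GPP,Pol} for recent examples of flexible cylinders and products. Our approximation along the boundary is inspired by Banecki's work on retract rational varieties \cite{Ban}. Replacing coordinates one at a time is familiar from extension theorems for embeddings \cite{Kal,MP}. For secant varieties we use the first-order cumulants of \cite{MOZ,MPS}, the stationarity argument of \cite{Adl,BC}, and the identifiability theorem of \cite{MM}.

\section{Flexibility of affine bundles}\label{sec:bundles}

By an \emph{affine bundle} we mean a Zariski locally trivial bundle of affine spaces with affine-linear transition maps. We will repeatedly use the Gromov--Winkelmann theorem in the following form.

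\begin{theorem}[{\cite[Theorem 0.1]{FKZ}}]\label{thm:GW}
A big open subset of a smooth flexible quasi-affine variety of dimension at least two is flexible.
\end{theorem}

Recall that $\G_a$-actions on an affine variety correspond to locally nilpotent derivations.

\begin{lemma}\label{lem:extend}
Let $A$ be a finitely generated domain over $\K$ and $\delta$ a locally nilpotent derivation of $A[1/h]$. Then $h^k\delta$ is a locally nilpotent derivation of $A$ for $k\gg0$.
\end{lemma}
\begin{proof}
The unit $h$ lies in $\ker\delta$, so $h^k\delta$ is locally nilpotent. For large $k$ it maps a set of generators of $A$ into $A$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Q$ be a smooth flexible quasi-affine variety, $\mathbb T$ a possibly trivial torus, and $Q'\to Q\times\mathbb T$ an affine bundle. Then $Q'$ is quasi-affine. At each of its points the $\G_a$-actions on $Q'$ span the tangent space to the fiber of $Q'\to\mathbb T$.
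\end{lemma}
\begin{proof}
The variety $Q'$ is affine over a quasi-affine variety, hence quasi-affine. Fix a point of $Q'$ and let $q$ be its image in $Q$.

Choose finitely many nontrivial $\G_a$-actions spanning the tangent space at a general point of $Q$. By the local slice construction, the $i$-th action has an invariant $h_i$ such that $Q_{h_i}\cong Q_i\times\A^1$ is affine and the action is the translation along $\A^1$. Since $\SAut(Q)$ is transitive \cite[Section 1.2]{FKZ}, we may conjugate the actions so that they span $T_qQ$ and $h_i(q)\ne0$ for all $i$.

Over the smooth affine variety $Q_i\times\A^1\times\mathbb T$ our bundle has a section, so it is a vector bundle. By Lindel's theorem \cite{Lin} it is pulled back from $Q_i\times\mathbb T$. Hence the translation along $\A^1$ lifts to $Q'_{h_i}$. Translations by sections act on $Q'_{h_i}$ as well and span the vertical directions.

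It remains to extend these actions. Embed $Q'$ as an open subset into an affine variety $\overline Q$ such that $h_i$ is regular on $\overline Q$ and $\overline Q_{h_i}=Q'_{h_i}$. The spectrum of a large enough finitely generated subalgebra of $\CO(Q')$ has these properties. By Lemma~\ref{lem:extend}, after multiplication by a high power of $h_i$ our derivations define actions on $\overline Q$ that fix $\{h_i=0\}$ pointwise. These actions preserve $Q'$.
\end{proof}

\begin{proposition}\label{prop:globalize}
Let $X$, $\pi$, $Z$ and $c$ be as in Theorem~\ref{thm:criterion}, and let $z\in Z$. Let $\CE$ be an affine bundle of rank $\rho\le c-3$ over an open neighborhood $Z_1\subset Z$ of $z$. Assume that some flexible open subset $\Omega\subset\CE$ meets the fiber over $z$. Then all points of $\pi^{-1}(z)$ are flexible points of $X$.
\end{proposition}
\begin{proof}
Over a principal open neighborhood of $z$ the algebra $A$ is a polynomial ring. So Lemma~\ref{lem:extend} gives $\G_a$-actions on $X$ that induce all translations of $\pi^{-1}(z)$. It is therefore enough to find one point of $\pi^{-1}(z)$ at which the velocity vectors of $\G_a$-actions project to a spanning set of $T_zZ$.

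Write $\CE=\{\ell=1\}$, where $\ell$ is a linear function on a vector bundle $\widehat\CE\to Z_1$ of rank $\rho+1$. Put $\widehat\Omega=\G_m\cdot\Omega\cong\Omega\times\G_m$. Since $Z_1$ is quasi-affine, all vector bundles on it are globally generated. Hence a general homomorphism of vector bundles
\[
\mu\colon\pi^{-1}(Z_1)\to\widehat\CE
\]
is surjective over a big open subset containing $z$. By Theorem~\ref{thm:GW} we may replace $Z_1$ by this subset.

There are homogeneous elements $g_1,\dots,g_s\in A$ of the same degree, constant on the fibers of $\mu$, with
\[
X_{g_1}\cup\dots\cup X_{g_s}=\mu^{-1}(\widehat\Omega).
\]
Indeed, over each principal open subset $\{g\ne0\}\subset Z_1$, $g\in A_0$, the complement of $\widehat\Omega$ is defined by homogeneous functions of positive degree. We pull them back by $\mu$, multiply them by high powers of $g$, and pass to powers of equal degree.

Let $a_1,\dots,a_t$ generate the $A_0$-module $A_1$, and let $P$ be a general linear combination of the products $g_ia_j$. Then $X_P\subset\mu^{-1}(\widehat\Omega)$, and $P$ is affine-linear on the fibers of $\mu$. Its linear part is a section of the pullback of $(\ker\mu)^*$ to $\widehat\Omega$. This bundle has rank $c-\rho-1\ge2$, and it is generated by the linear parts of the $g_ia_j$. So the linear part of $P$ vanishes on a subset $S\times\G_m$, where $S\subset\Omega$ has codimension at least two and avoids a prescribed point over $z$.

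The subset $Q'=X_P\setminus\mu^{-1}(S\times\G_m)$ is big in the smooth variety $X_P$, so $\CO(Q')=A[1/P]$. Moreover,
\[
(\mu,P)\colon Q'\to(\Omega\setminus S)\times\G_m^2
\]
is an affine bundle. Theorem~\ref{thm:GW} and Lemma~\ref{lem:lift} provide locally nilpotent derivations of $A[1/P]$ whose values at a point of $Q'$ over $z$ project to a spanning set of $T_zZ$. We conclude by Lemma~\ref{lem:extend}.
\end{proof}

\section{Varieties with one affine chart}\label{sec:chart}

In this section $Z$ is a smooth variety of dimension $n\ge2$, and $u=(u_1,\dots,u_n)$ is an isomorphism of an open subset $U\subset Z$ onto a big open subset of $\A^n$. Let $D$ be the union of the divisorial components of $Z\setminus U$. The map $u$ extends to $Z\setminus D$, and its Jacobian has no zeros there. By Zariski's main theorem the extension is an open embedding. So we may assume that $U=Z\setminus D$.

\subsection*{Presentations of the boundary}

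\begin{definition}
A \emph{presentation} at a point $z\in D$ consists of an affine neighborhood $Z_0$ of $z$, an affine open subset $B\subset\A^n$, an \'etale map $b\colon Z_0\to B$, and a polynomial $f$ on $\A^n$. We require that the scheme $\{f\circ b=0\}$ equals $D\cap Z_0$ and is mapped isomorphically onto $\{f=0\}\subset B$.
\end{definition}

The next statement is a simple case of Gabber's presentation lemma \cite{CHK}.

\begin{lemma}\label{lem:presentation}
Every point of $D$ has a presentation. A presentation can be shrunk, with the same $b$ and $f$, to lie in any given neighborhood of any point of $D\cap Z_0$.
\end{lemma}
\begin{proof}
We begin with the second claim. Let $C\subset Z_0$ be a closed subset avoiding the given point. Replace $B$ by a principal open neighborhood of the image of this point that avoids $b(C\cap D)$, and replace $Z_0$ by its preimage. Now $C$ and $D$ are disjoint. We invert a function that vanishes on $C$ and equals $1$ on $D$.

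For the first claim we may assume that $Z$ is a closed subvariety of an affine space. A general linear projection $b\colon Z\to\A^n$ is \'etale at $z$ and finite on $D$, and $b^{-1}(b(z))\cap D=\{z\}$. By Nakayama's lemma $b|_D$ is a closed embedding over a neighborhood of $b(z)$. Let $f$ be a reduced equation of $b(D)$. Near $z$ the divisor $D$ is a section of the \'etale map $b^{-1}(b(D))\to b(D)$, so it coincides with $\{f\circ b=0\}$. It remains to shrink as above.
\end{proof}

The next lemma explains the constant $7$ in Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:four}
Let $u$ and $b$ be transcendence bases of a finitely generated field $K$ over $\K$, each with $n$ elements. Then there are $\gamma,\eta\in K^4$ and an automorphism $\alpha$ of $\A^{n+4}$ over $\K$ with $\alpha(u,\gamma)=(b,\eta)$.
\end{lemma}
\begin{proof}
By the exchange property there are transcendence bases $u=x^{(0)},\dots,x^{(n)}=b$, each obtained from the previous one by replacing at most one element. For each $j$ there are only finitely many fields between $\K(x^{(j)})$ and $K$. Hence some $\theta\in K$ generates $K$ over every $\K(x^{(j)})$.

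The algebras $R_j=\K[x^{(j)},\theta]$ have the same field of fractions. Therefore they have a common localization
\[
R_0[1/g_0]=\dots=R_n[1/g_n],\qquad g_j\in R_j.
\]
Indeed, for two algebras choose $g\in R_0$ with $R_1\subset R_0[1/g]$, and then $g_1\in R_1$ with $R_0[1/g]\subset R_1[1/g_1]$. Then $R_1[1/g_1]=R_0[1/g][1/g_1]$ is a localization of $R_0$ at one element. The general case follows by induction.

So all the tuples
\[
\xi_j=(x^{(j)},\theta,1/g_j,0,0)\in K^{n+4}
\]
generate the same algebra. Starting from $\xi_{j-1}$, we put the new basis element and $1/g_j$ into the last two places by triangular automorphisms. The discarded basis element and $1/g_{j-1}$ are now polynomials in the remaining entries, so triangular automorphisms replace them by zeros. After a permutation we obtain $\xi_j$. The composition of all these steps is $\alpha$.
\end{proof}

\subsection*{Exchanging the boundary}

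\begin{proposition}\label{prop:exchange}
Let $(Z_0,B,b,f)$ be a presentation at $z\in D$. Assume that
\[
\alpha(u,\gamma)=(b,\eta)
\]
for some $\gamma,\eta\in\CO(Z_0\setminus D)^\rho$ and some automorphism $\alpha$ of $\A^{n+\rho}$. Then there are an affine bundle $\CE\to U\cup Z_0$ of rank $\rho$ and a flexible open subset $\Omega\subset\CE$ containing the fiber over $z$.
\end{proposition}
\begin{proof}
We discard the factors of $f$ that are invertible on $B$. Then $B\cup\{f\ne0\}$ is big in $\A^n$. Put $R=\CO(Z_0)$ and write $f$ also for $f(b)\in R$. Since $b$ is \'etale and an isomorphism modulo $f$, we have
\begin{equation}\label{eq:formal}
\CO(B)/(f^j)\cong R/(f^j)\quad\text{for all }j.
\end{equation}

Write $\alpha(u,w)=(\beta(u,w),\varepsilon(u,w))\in\A^n\times\A^\rho$. Let $\beta_w,\varepsilon_w$ be the Jacobian matrices with respect to $w$, evaluated at $(u,\gamma)$. Let $u_b,\gamma_b,\eta_b$ be the Jacobian matrices with respect to the \'etale coordinates $b$. All their entries lie in $R[1/f]$. By the chain rule,
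\[
d\alpha\cdot\begin{pmatrix}u_b&0\\ \gamma_b&1\end{pmatrix}
=\begin{pmatrix}1&\beta_w\\ \eta_b&\varepsilon_w\end{pmatrix}.
\]
The left side is invertible over $R[1/f]$, because $u$ is \'etale on $Z_0\setminus D$. So we may define
\[
M=(\varepsilon_w-\eta_b\beta_w)^{-1}\in\GL_\rho(R[1/f]).
\]

Fix $l\ge0$ with $f^l\eta\in R^\rho$, and let $k$ be a large integer. By \eqref{eq:formal} there is $\eta'\in f^{-l}\CO(B)^\rho$ with $\eta'(b)-\eta\in f^{k+1}R^\rho$. We define two affine bundles.
\begin{itemize}
\item The bundle $\CE\to U\cup Z_0$ is glued from $U\times\A^\rho_w$ and $Z_0\times\A^\rho_s$ by
\[w=\gamma+f^kMs.\]
\item The bundle $\CE'\to B\cup\{f\ne0\}$ is glued from $\{f\ne0\}\times\A^\rho_{y}$ and $B\times\A^\rho_{s'}$ by
\[y=\eta'+f^ks'.\]
\end{itemize}
By Theorem~\ref{thm:GW} and Lemma~\ref{lem:lift}, $\CE'$ is flexible. The automorphism $\alpha$ defines a birational map $\psi\colon\CE\dashrightarrow\CE'$. We study it along
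\[
H=\{f=0\}\subset Z_0\times\A^\rho_s,\qquad H'=\{f=0\}\subset B\times\A^\rho_{s'}.
\]

Let $\Lambda$ be the localization of $R[s]$ at $1+fR[s]$. We write $O(f^j)$ for vectors and matrices with entries in $f^j\Lambda$, and $C$ for various constants independent of $k$. Taylor expansion in $w$ gives
\[
\beta=b+f^k\beta_wMs+O(f^{2k-C}),\qquad
\varepsilon=\eta+f^k\varepsilon_wMs+O(f^{2k-C}).
\]
In particular $\beta-b=O(f^{k-C})$. So for large $k$ the map $\beta$ takes values in $B$ near $H$, and $f(\beta)=f\cdot(1+O(f))$.

The function $\eta'$ depends on $k$, but its pole order is at most $l$. Hence
\[
\eta'(\beta)=\eta'(b)+\eta'_b\cdot(\beta-b)+O(f^{2k-C}).
\]
The derivations $\partial/\partial b_i$ preserve $R$, so $\eta'_b=\eta_b+O(f^k)$. For large $k$ we obtain
\[
\varepsilon-\eta'(\beta)=f^k(\varepsilon_w-\eta_b\beta_w)Ms+O(f^{k+1})=f^ks+O(f^{k+1}),
\]
and therefore
\[
\psi^*s'=\frac{\varepsilon-\eta'(\beta)}{f(\beta)^k}=s+O(f).
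\]

Thus $\psi$ is regular near $H$, it pulls back $f$ to a unit multiple of $f$, and it induces the isomorphism $b\times\mathrm{id}\colon H\to H'$. It follows that $\psi$ is unramified along $H$. Being a birational map of smooth varieties, it is a local isomorphism there.

Let $\Omega\cong\Omega'$ be the largest open subsets of $\CE$ and $\CE'$ identified by $\psi$. We have shown that $H\subset\Omega$ and $H'\subset\Omega'$. Further, $\Omega'$ contains the intersection of $\CE'\setminus H'\subset\A^{n+\rho}$ with the big subset $\alpha(U\times\A^\rho)$. Hence $\Omega'$ is big in $\CE'$, and it is flexible by Theorem~\ref{thm:GW}.
\end{proof}

\criterion
\begin{proof}
For $z\in U$ we apply Proposition~\ref{prop:globalize} with $\rho=0$ and $\CE=\Omega=U$. So all points over $U$ are flexible.

(1) Let $z\in D$ and take a presentation at $z$. Proposition~\ref{prop:exchange} applies with $\rho=n$, $\gamma=b$, $\eta=u$, and with $\alpha$ interchanging the factors of $\A^n\times\A^n$. By Proposition~\ref{prop:globalize} the points over $z$ are flexible.

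(2) Let $D_1$ be a component of $D$ and take a presentation at one of its points. Lemma~\ref{lem:four} provides $\alpha$ and $\gamma,\eta\in\K(Z)^4$. After shrinking the presentation around a general point $z\in D_1$, the functions $\gamma,\eta$ are regular on $Z_0\setminus D$. Propositions~\ref{prop:exchange} and~\ref{prop:globalize} with $\rho=4$ show that the points over $z$ are flexible. So the open set of flexible points meets every component of $\pi^{-1}(D)$.
\end{proof}

\section{Higher secants of Segre varieties}\label{sec:secant}

Put $G=\GL(V_1)\times\dots\times\GL(V_m)$. For $x\in\Sigma$ we denote by $T_x\subset V$ the affine tangent space, which has dimension $d+1$. Fix bases $e^i_0,\dots,e^i_{n_i-1}$ of the spaces $V_i$. Throughout, $r\ge2$.

\subsection{A polynomial parameterization}\label{sec:param}
Let $W=V_2\otimes\dots\otimes V_m$, and let $Y\subset\PP(W)$ be the Segre variety. Its dimension is $d'=d-n_1+1$. Setting the coefficients of all $e^i_0$ equal to $1$, we obtain a chart $\A^{d'}\subset Y$ and a polynomial map $\nu\colon\A^{d'}\to W$.

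\begin{definition}
Let $E$ be the affine space of triples $(p,q,\phi)$, where
\begin{enumerate}
\item $p\in\K[t]$ is monic of degree $r$;
\item $q=(q_2,\dots,q_{d'})$ is a tuple of polynomials in $t$ of degree less than $r$;
\item $\phi\colon\K[t]/(p)\to V_1$ is a linear map, given by its values on $1,t,\dots,t^{r-1}$.
\end{enumerate}
The functions $(t,q_2,\dots,q_{d'})$ embed $\Gamma=\Spec\K[t]/(p)$ into $\A^{d'}$. We define a morphism
\[
\Phi\colon E\to V_1\otimes W,\qquad \Phi(p,q,\phi)=(\phi\otimes\mathrm{id}_W)(\nu|_\Gamma).
\]
\end{definition}

Note that $\dim E=r(d+1)$. If $\Gamma=\{y_1,\dots,y_r\}$ is reduced, then $\phi(g)=\sum g(y_i)a_i$ for some $a_i\in V_1$, and the value of $\Phi$ is $\sum a_i\otimes\nu(y_i)$. So $\Phi$ maps $E$ dominantly to $\sigma_r$.

Let $E^\circ\subset E$ be the subset where $\Gamma$ is reduced and all $a_i\ne0$. It is an open subset of the $r$-th symmetric power of $\sigma_1\setminus\{0\}$. Since $n_1\ge2$, the only prime divisor in $E\setminus E^\circ$ is the discriminant $\Delta$ of $p$. At a general point of $\Delta$ the value of $\Phi$ is
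\begin{equation}\label{eq:tangent}
a_1\otimes\nu(y_1)+a_2\otimes\partial\nu(y_1)+\sum_{i=3}^r a_i\otimes\nu(y_i),
\end{equation}
where the $a_i$ and $y_i$ are general and $\partial$ is the derivative in a general direction.

\subsection{Small rank}\label{sec:small}
We do not assume that $\sigma_r$ is normal, so we need a test for smoothness.

\begin{lemma}\label{lem:smooth}
Let $v\in\sigma_r$, and let $L\subset W$ be the image of the contraction $v\colon V_1^*\to W$. Assume that $\dim L=r$ and that the scheme $\Gamma=\PP(L)\cap Y$ is curvilinear, has length $r$ and spans $\PP(L)$. Then $\sigma_r$ is smooth at $v$.
\end{lemma}
\begin{proof}
Consider the pairs consisting of a set of $r$ linearly independent points of $Y$ and their span. Let $\mathcal H\subset\mathrm{Hilb}^r(Y)\times\mathrm{Gr}(r,W)$ be the closure of the set of such pairs. Every $(\Gamma',L')\in\mathcal H$ satisfies $\Gamma'\subset\PP(L')$. Curvilinear schemes are smoothable and are smooth points of the Hilbert scheme. Near $\Gamma$ the span is a morphism to the Grassmannian. So $(\Gamma,L)$ is a smooth point of $\mathcal H$.

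Let $\mathcal V\to\mathcal H$ be the vector bundle with fibers $V_1\otimes L'$. The natural map $\mathcal V\to\sigma_r$ is proper and surjective. Its scheme-theoretic fiber over $v$ is one reduced point. Indeed, also over Artinian bases the condition $v\in V_1\otimes L'$ forces $L'=L$, and then $\Gamma'\subset\Gamma$ forces $\Gamma'=\Gamma$. Hence the map is a closed embedding over a neighborhood of $v$. As it is surjective, it is an isomorphism there.
\end{proof}

Now let $m,r\ge3$ and $n_i\ge r$ for all $i$. Choose decompositions $V_i=V_i'\oplus V_i''$ with $\dim V_i'=r$. Let $\sigma'\subset V_1'\otimes\dots\otimes V'_m$ be the variety of tensors of border rank at most $r$, and put
\[
Z=\sigma'\cap(\sigma_r)_{\reg}.
\]
Let $\G_m$ act with weight $0$ on each $V'_i$ and weight $1$ on each $V_i''$. This gives a nonnegative grading of $A=\K[\sigma_r]$ with $\Spec A_0=\sigma'$. The variety $Z$ is the fixed locus in $(\sigma_r)_{\reg}$, so it is smooth.

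\begin{proposition}\label{prop:chart-small}
The variety $Z$ has dimension $n=r(m(r-1)+1)$, and it has an open subset isomorphic to a big open subset of $\A^n$. Further, $\dim\sigma_r=r(d+1)$.
\end{proposition}
\begin{proof}
In this proof $\Phi\colon E\to\sigma'$ denotes the parameterization for the spaces $V'_i$.

Consider the sums of $r$ decomposable tensors with the following property. In all factors except at most one, the $r$ vectors are linearly independent, and in the remaining factor they are pairwise non-proportional. Since $r\ge3$, such sums form a big open subset of $E^\circ$. After reordering the factors, such a sum reads
\[
v=\sum_{i=1}^r a_i\otimes b_i\otimes c_i,
\]
where the $a_i\in V_1$ are independent, the $b_i\in V_2$ are independent, and the $c_i\in V_3\otimes\dots\otimes V_m$ are pairwise non-proportional.

The space $L$ consists of the matrices $\sum\lambda_i\,b_i\otimes c_i$. Their $2\times2$ minors are the coordinates of
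\[
\sum_{i<j}\lambda_i\lambda_j\,(b_i\wedge b_j)\otimes(c_i\wedge c_j),
\]
so they generate the ideal $(\lambda_i\lambda_j\mid i<j)$. Hence $\PP(L)\cap Y$ consists of the $r$ reduced points $[b_i\otimes c_i]$. By Lemma~\ref{lem:smooth} we have $v\in Z$. Moreover, in any decomposition of $v$ with $r$ summands the factors from $W$ span $L$. So the decomposition is unique. It follows that $\Phi$ is birational and contracts no divisor of $E^\circ$. The same uniqueness holds for general points of $\sigma_r$, which gives both dimension formulas.

Next, let $v$ be the image \eqref{eq:tangent} of a general point of $\Delta$. Then $L$ consists of the matrices
\[
\lambda_1\,b_1\otimes c_1+\lambda_2\,(b_2\otimes c_1+b_1\otimes c_2)+\sum_{i\ge3}\lambda_i\,b_i\otimes c_i,
\]
with independent $b_1,\dots,b_r$ and independent $c_1,\dots,c_r$. The ideal of $2\times2$ minors is generated by $\lambda_2^2$ and the $\lambda_i\lambda_j$ with $i<j$, $j\ge3$. It defines a scheme of length $r$, so $\PP(L)\cap Y=\Gamma$. Again $v\in Z$, and $v$ determines $\Gamma$ and $\phi$. So $\Delta$ is not contracted.

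Consequently, the points of $\Phi^{-1}(Z)$ that are isolated in their fibers form a big open subset of $E$. By Zariski's main theorem it embeds into $Z$ as an open subset.
\end{proof}

\smallrank
\begin{proof}
We check the remaining assumptions of Theorem~\ref{thm:criterion}. Let $I=\bigoplus_{j>0}A_j$. Over $Z$ the graded module $I/I^2$ is locally free of rank
\[
c=\dim\sigma_r-n=r\sum_i(n_i-r).
\]
The orbit under $G$ of a general point of $Z$ is open in $\sigma_r$. So the tangent space to $\sigma_r$ at this point is $T_{x_1}+\dots+T_{x_r}$ with $x_i\in\prod_j\PP(V'_j)$, and only the weights $0$ and $1$ occur in it. Therefore $I/I^2$ is concentrated in degree one over all of $Z$.

Over $Z$, the module $A_1$ is thus locally free of rank $c$ and generates $A$. Comparing dimensions, we see that $A$ is its symmetric algebra. Finally,
\[
c-n=r\Big(\sum_i n_i-m(2r-1)-1\Big)\ge r\ge3.
\]
By Theorem~\ref{thm:criterion}(1) all points of $Z$ are flexible points of $\sigma_r$.

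Every tensor of border rank at most $r$ lies in a tensor product of subspaces of dimension $r$. Hence $G$ moves every smooth point of $\sigma_r$ into $Z$, and the statement follows.
\end{proof}

\subsection{Large rank}\label{sec:large}
We return to the parameterization $\Phi\colon E\to\sigma_r$ for the spaces $V_i$ and assume that
\begin{equation}\label{eq:range}
(r+3d)(d+1)<N.
\end{equation}
Since $N\le2^d$, this implies $d\ge7$. It also implies $m\ge3$, and even $m\ge4$ if some $n_i=2$. Indeed, in the excluded cases $N\le(d+1)^2$.

The following is the stationarity argument of \AA dlandsvik \cite{Adl} and Blomenhofer--Casarotti \cite{BC}. We include the proof for the version that we need.

\begin{lemma}\label{lem:stationary}
Let $L\subset V$ be any subspace and assume that $(j+\dim L)(d+1)<N$. Then $L\cap(T_{x_1}+\dots+T_{x_j})=0$ for general $x_1,\dots,x_j\in\Sigma$.
\end{lemma}
\begin{proof}
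For $x\in\Sigma^i$ put $S(x)=T_{x_1}+\dots+T_{x_i}$. Let $\delta_i$ be the dimension of $L\cap S(x)$ for general $x$. The sequence $\delta_i$ is nondecreasing and bounded by $\dim L$. So if $\delta_j>0$, then $\delta_i=\delta_{i+1}>0$ for some $i<j+\dim L$.

For this $i$, the space $L'=L\cap S(x)$ does not change when we add a general point to $x$ and then remove another one. Replacing all points in turn, we get $L'\subset S(y)$ for general $y\in\Sigma^i$. By continuity the inclusion holds on the $G$-stable open set where $\dim S(y)$ is maximal. The intersection of the spaces $S(y)$ over this set is a nonzero submodule of the irreducible $G$-module $V$. This contradicts $i(d+1)<N$.
\end{proof}

Put $r'=r+2d$. By \eqref{eq:range} and Lemma~\ref{lem:stationary}, applied with $L=T_x$ and $j<r'$, the tangent spaces at $r'$ general points are linearly independent. We need independence in codimension one.

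\begin{lemma}\label{lem:terracini}
The spaces $T_{x_1},\dots,T_{x_r}$ are linearly independent for all $(x_1,\dots,x_r)$ in a big open subset of $\Sigma^r$.
\end{lemma}
\begin{proof}
Assume that they are dependent along a prime divisor. It is $G$-stable, because $G$ is connected. Up to a permutation it equals $D_0\times\Sigma^{r-j}$, where the equation of $D_0\subset\Sigma^j$ involves each of the $j$ points. Since $\Sigma$ is homogeneous, $j\ge2$.

Suppose that $j=2$. The $G$-orbit of a pair of points is determined by the set of factors in which they agree. So a general pair $(x_1,x_2)\in D_0$ agrees in exactly one factor, and this factor is $\PP^1$. Then $m\ge4$, and the two points differ in at least three factors. Hence $T_{x_1}\cap T_{x_2}=0$. By Lemma~\ref{lem:stationary} with $L=T_{x_1}\oplus T_{x_2}$, independence is preserved on adding $r-2$ general points. This is a contradiction, so $3\le j\le r$.

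Now we count degrees on $\Sigma^{r'}$. The spaces $T_x$ form a vector bundle on $\Sigma$. The dual of its determinant is $\CO(d+1-n_1,\dots,d+1-n_m)$, of total degree $(m-1)d$. Some maximal minor of the map $\bigoplus_{i=1}^{r'}T_{x_i}\to V$ is not identically zero, and its total degree is $r'(m-1)d$.

This minor vanishes on a copy of $D_0$ for each choice of $j$ among the $r'$ points. These prime divisors are distinct, and each has total degree at least $j$. Therefore $j\binom{r'}{j}\le r'(m-1)d$, that is,
\[
\binom{r'-1}{j-1}\le(m-1)d<d^2.
\]
On the other hand, $2\le j-1\le r'-3$ gives
\[
\binom{r'-1}{j-1}\ge\binom{r'-1}{2}\ge\binom{2d+1}{2}>d^2,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:chart-large}
The morphism $\Phi\colon E\to\sigma_r$ is birational and contracts no divisor.
\end{proposition}
\begin{proof}
We use \cite[Theorem 1.5]{MM}. Consider a nondegenerate $d$-dimensional variety in $\PP^{N-1}$ with nondegenerate Gauss map. Suppose that $(r+1)(d+1)\le N$ and that its $(r+1)$-st secant variety has the expected dimension. The theorem states that a general point of the $r$-th secant variety then lies on a unique $(r-1)$-plane spanned by $r$ points of the variety.

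The Gauss map of the smooth nonlinear variety $\Sigma$ is nondegenerate. The other assumptions follow from the independence of $r'$ general tangent spaces and Terracini's lemma. By the trisecant lemma, a general such plane meets $\Sigma$ only in the $r$ given points. So $\Phi$ is birational.

The differential of the summation map $(\sigma_1\setminus\{0\})^r\to V$ is injective wherever the tangent spaces are independent. By Lemma~\ref{lem:terracini} no divisor of $E^\circ$ is contracted.

It remains to consider $\Delta$. Let $\tau=\bigcup_{x\in\Sigma}T_x$ be the cone over the tangential variety. As $\dim\sigma_2=2d+2$, we have $\dim\tau=2d+1$, see \cite[Section 2]{MPS}. By \eqref{eq:tangent} the set $\Phi(\Delta)$ is dense in $\tau+\sigma_{r-2}$, where $\sigma_0=\{0\}$. Apply Lemma~\ref{lem:stationary} with $j=r-2$ to the tangent space $L$ of $\tau$ at a smooth point. We obtain
\[
\dim\Phi(\Delta)=2d+1+(r-2)(d+1)=\dim E-1.\qedhere
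\]
\end{proof}

\largerank
\begin{proof}
Lift $\Phi$ to $\widetilde\sigma_r$, and let $E^*\subset E$ be the set of points that are isolated in their fibers. By Proposition~\ref{prop:chart-large} and Zariski's main theorem, $E^*$ is big in $E$ and embeds into $\widetilde\sigma_r$ as an open subset. The last statement now follows from Theorem~\ref{thm:criterion}(1) with $Z=(\widetilde\sigma_r)_{\reg}$.

For the first statement we split off an affine space by first-order cumulants. Let $x_0$ be the coefficient of $e^1_0\otimes\dots\otimes e^m_0$. For $j\ge1$ let $x^i_j$ be the coefficient of the same tensor with $e^i_0$ replaced by $e^i_j$. The group $\G_a^d\subset G$ of substitutions
\[
e^i_0\mapsto e^i_0+\sum_{j\ge1}v^i_je^i_j
\]
fixes $x_0$ and adds $v^i_jx_0$ to $x^i_j$. Together with scalar multiplication it gives an isomorphism
\begin{equation}\label{eq:product}
\{x_0\ne0\}\cong\G_m\times F\times\A^d,\qquad F=\{x_0=1,\ x^i_j=0\}\subset\widetilde\sigma_r.
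\end{equation}
In particular, $F$ is a normal affine variety of dimension $(r-1)(d+1)$.

The group $\G_m\times\G_a^d$ also acts on $E$, by translating $\Gamma$ in $\A^{d'}$ and by acting on the values of $\phi$. The map $\Phi$ is equivariant. So the preimage of $\{x_0\ne0\}$ has the same product structure, with slice $E_0=\Phi^{-1}(F)$. It follows that $E^*\cap E_0$ is big in $E_0$ and embeds into $F$ as an open subset.

Write $\phi=\sum_j\phi_je^1_j$. Then $E_0$ is given by
\[
\phi_0(1)=1,\quad \phi_j(1)=0\ \ (j\ge1),\quad \phi_0(t)=0,\quad \phi_0(q_l)=0\ \ (2\le l\le d').
\]
The first three conditions fix some coordinates of $E$. The last one expresses the constant term of each $q_l$ as a polynomial in the remaining coordinates. Hence $E_0$ is an affine space. Since $d\ge7$, Theorem~\ref{thm:criterion}(2) with $Z=F_{\reg}$ shows that $F\times\A^d$ is flexible in codimension one.

By \eqref{eq:product} and Lemma~\ref{lem:extend}, the $\G_a$-actions on $\widetilde\sigma_r$ span the hyperplane $\ker dx_0$ at all points of a big open subset of $\{x_0\ne0\}$. The subgroup $e^i_j\mapsto e^i_j+se^i_0$ of $G$ adds $sx^i_j$ to $x_0$. So such subgroups supply the missing direction unless all $x^i_j$ vanish, which happens in codimension $d$.

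Thus the flexible points are big in $\{x_0\ne0\}$. The $G$-translates of this chart cover $\widetilde\sigma_r$ except for the finite set over the origin, and the theorem follows.
\end{proof}

\subsection{Flexibility vs.\ flexibility in codimension one}
In Theorem~\ref{thm:small} the group $G$ has a dense orbit, but this alone says little about the remaining points. Even an open orbit of $\SAut(X)$ may miss a divisor \cite{Gai}, and flexibility in codimension one does not imply flexibility \cite{Kov}. Nor is an affine chart enough without the extra directions in Theorem~\ref{thm:criterion}.

\begin{example}[A Danielewski surface]
The smooth surface $x^2y=z^2-1$ contains an open affine plane, with coordinates $x$ and $(z-1)/x^2$. However, all $\G_a$-actions on it preserve $x$ by \cite{ML}. So it has no flexible points.
\end{example}

For large $r$ the product \eqref{eq:product} has too few affine directions for part (1) of our criterion. This leaves the following question open.

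\begin{question}
Is $\widetilde\sigma_r$ flexible in the whole range of Theorem~\ref{thm:large}? Is $\sigma_r$ itself flexible there?
\end{question}

The parameterization of Section~\ref{sec:param} relies on a factor $V_1$ that enters linearly. For a Veronese variety the vectors $a_i$ become scalars, and the locus where one of them vanishes is a contracted divisor. Our argument does not cover this case.

\begin{question}
Are the cones over higher secant varieties of Veronese varieties flexible?
\end{question}

\end{document}
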